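\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[left=1in,right=1in,top=1in,bottom=1.17in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tv}{\tilde v}
\newcommand{\tu}{\tilde u}
\newcommand{\tp}{\tilde\phi}
\newcommand{\tE}{\tilde E}
\newcommand{\tR}{\tilde R}
\newcommand{\bv}{\bar v}
\newcommand{\bu}{\bar u}
\newcommand{\bp}{\bar\phi}

\title[Stability of Navier-Stokes-Poisson shock profiles]{A Short Proof of the Stability of Shock Profiles for the Navier-Stokes-Poisson System}
\author{Claude}
\date{Autonomous unpublished manuscript}

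\begin{document}

\begin{abstract}
Kang, Kwon and Shim proved that weak shock profiles of the one-dimensional isothermal Navier-Stokes-Poisson (NSP) system are asymptotically stable, up to a time-dependent shift, under small $H^2$ perturbations with no condition on their mass. We give a short proof of this theorem, which needs smallness only in $H^1\times L^2$. The electric part of the pressure is replaced by a constant-coefficient Fourier multiplier, with an error that the dissipation absorbs. The potential is therefore never differentiated in time, and two energy identities close the argument. The sharp Poincar\'e inequality of the $a$-contraction method is replaced by the Cauchy-Schwarz inequality and the fact that $\log 2<1$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The Navier-Stokes-Poisson system}
In Lagrangian mass coordinates, viscous isothermal ions in a background of Boltzmann electrons obey
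\begin{subequations}\label{NSP}
\begin{align}
&v_t-u_x=0,\label{NSP1}\\
&u_t+\Big(\frac Kv\Big)_x=\Big(\frac{\nu u_x}{v}\Big)_x-\frac{\phi_x}{v},\label{NSP2}\\
&-\lambda^2\Big(\frac{\phi_x}{v}\Big)_x=1-ve^{\phi},\label{NSP3}
\end{align}
\end{subequations}
where $t>0$ and $x\in\R$. The unknowns are the specific volume $v>0$, the velocity $u$ and the potential $\phi$. The temperature $K$, the viscosity $\nu$ and the Debye length $\lambda$ are arbitrary positive constants. We prescribe
\begin{equation}\label{ic}
(v,u)(0,x)=(v_0,u_0)(x),\qquad \lim_{x\to\pm\infty}(v,u,\phi)=(v_\pm,u_\pm,\phi_\pm),\qquad \phi_\pm=-\log v_\pm .
\end{equation}
Set
\[
E:=\frac{\phi_x}{v},\qquad \rho:=ve^\phi-1,\qquad R:=\frac{\rho}{v}-\frac{\lambda^2}{2}E^2,\qquad c:=\sqrt{K+1}.
\]
Equation \eqref{NSP3} says that $\rho=\lambda^2E_x$. Hence $(1/v+R)_x=e^\phi\phi_x-\rho E=E$, and \eqref{NSP2} takes the conservative form used in \cite{DLZ,KKS}:
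\begin{equation}\label{div}
u_t+\Big(\frac{c^2}{v}+R\Big)_x=\Big(\frac{\nu u_x}{v}\Big)_x .
\end{equation}

\subsection{Shock profiles}
Fix $v_->0$ and $u_-\in\R$. By reflection it is enough to consider $2$-shocks. For these, the Rankine-Hugoniot and Lax conditions for \eqref{NSP1}, \eqref{div} read
\begin{equation}\label{RH}
\delta:=v_+-v_->0,\qquad \sigma=\frac{c}{\sqrt{v_-v_+}},\qquad u_+-u_-=-\sigma\delta .
\end{equation}
The waves whose stability is in question were constructed by Duan, Liu and Zhang. The following proposition is the only result on \eqref{NSP} that we quote.

\begin{proposition}[\cite{DLZ}, Theorem 1.1, in Lagrangian coordinates]\label{profile}
There is $\delta_0>0$ such that, if \eqref{RH} holds with $\delta<\delta_0$, then \eqref{NSP} has a smooth traveling wave $(\bv,\bu,\bp)(x-\sigma t)$ with $\sigma\bv'=-\bu'>0$ and $\bv(0)=(v_-+v_+)/2$, which satisfies
\begin{equation}\label{decay}
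\Big|\frac{d^j}{d\xi^j}(\bv-v_\pm,\bu-u_\pm,\bp-\phi_\pm)(\xi)\Big|\le C_j\delta^{j+1}e^{-\theta\delta|\xi|}\qquad(\pm\xi>0,\ j\ge0).
\end{equation}
The constants $C_j,\theta>0$ do not depend on $\delta$.
\end{proposition}

Every translate of the profile is again a traveling wave, so stability is to be understood in the orbital sense, that is, modulo translations.

\subsection{Literature}
The energy method for viscous shocks of systems goes back to Matsumura and Nishihara \cite{MN} and Goodman \cite{Go}, who assumed that the perturbation has zero mass. Pointwise methods remove this assumption; see \cite{LZ,MZ}. Another way to remove it is the method of $a$-contraction with shifts of Kang and Vasseur \cite{KV}, which inserts a weight and a shift into the relative entropy of Dafermos and DiPerna \cite{Da,Di}. It was adapted to long-time behavior by Kang, Vasseur and Wang \cite{KVW}, and carried out directly in the variables $(v,u)$ in \cite{HKKL,HKL}. General viscous systems are considered in \cite{KMV}.

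For \eqref{NSP}, stability under conditions of zero mass type was proved in \cite{DLZ,LMY}. Kang, Kwon and Shim \cite{KKS} dispensed with such conditions by means of $a$-contraction. Shim then treated the superposition of a shock and a rarefaction \cite{Sh1}, and also spectral stability \cite{Sh2}. For the heat-conducting system, single shocks are studied in \cite{DL,LY} and composite waves in \cite{BSX}. Guo, Song and Wang \cite{GSW} allow large $H^1$ perturbations for that system, using compactness arguments and regional energy estimates.

The proofs closest to ours are those of \cite{KKS,Sh1,DL}. Each of them applies a sharp weighted Poincar\'e inequality, estimates time derivatives of the potential, and closes the a priori estimate at the level of second derivatives. Our purpose is to show that the theorem of \cite{KKS} requires none of these three steps.

\subsection{Main result}
We write $\|\cdot\|$ for the norm of $L^2(\R)$, and $\int$ without limits for the integral in $x$ over $\R$. By a \emph{solution} on $[0,T]$ we mean a distributional solution of \eqref{NSP}--\eqref{ic} such that
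\[
v>0,\qquad (v-\bv,u-\bu)\in C([0,T];H^1),\qquad u_x\in L^2(0,T;H^1),
\]
and $\phi(t)\in C^1(\R)$ solves \eqref{NSP3} with limits $\phi_\pm$ for every $t$. By \eqref{decay}, this class is unchanged if the profile is translated by a continuous function of $t$.

\begin{theorem}\label{Main}
There are positive constants $\delta_1,\varepsilon_0,C$, depending only on $K,\nu,\lambda,v_-$, with the following property. Let $(\bv,\bu,\bp)$ be the profile of Proposition~\ref{profile}, with $\delta<\delta_1$. Let $s\in\{1,2\}$, and suppose that
\[
N_s:=\|(v_0-\bv,u_0-\bu)\|_{H^s}<\infty,\qquad \|v_0-\bv\|_{H^1}+\|u_0-\bu\|<\varepsilon_0 .
\]
Then \eqref{NSP}--\eqref{ic} has a unique global solution. There is a shift $X\in C^1([0,\infty))$ with $X(0)=0$ such that
\begin{equation}\label{pert}
(\tv,\tu,\tp)(t,x):=(v,u,\phi)(t,x)-(\bv,\bu,\bp)(x-\sigma t-X(t))
\end{equation}
belongs to $C([0,\infty);H^s\times H^s\times H^{s+1})$ and satisfies
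\begin{gather}
\sup_{t\ge0}\big(\|(\tv,\tu)(t)\|_{H^s}+\|\tp(t)\|_{H^{s+1}}\big)\le C(1+N_s)N_s,\label{orbital}\\
\lim_{t\to\infty}\|(\tv,\tu,\tp)(t)\|_{L^\infty}=0,\qquad \lim_{t\to\infty}\dot X(t)=0.\label{limits}
\end{gather}
\end{theorem}

\begin{remark}
The main theorem of \cite{KKS} is contained in the case $s=2$ with $N_2$ small. As in that theorem, $\varepsilon_0$ is independent of the shock strength. The bound \eqref{orbital} gives orbital stability, and \eqref{limits} gives $X(t)=o(t)$.
\end{remark}

\vspace{1em}
\textit{Plan of the paper}: Section 2 reduces Theorem~\ref{Main} to an a priori estimate. Section 3 defines the energy functional, Section 4 treats the electric field, and Sections 5 and 6 contain the two energy identities. The appendices supply local existence, continuation, regularity and the passage to the limit $t\to\infty$.

\section{A priori estimate and proof of Theorem \ref{Main}}

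As functions of $(t,v_-x)$, the quantities $(v/v_-,u,\phi+\log v_-)$ solve \eqref{NSP} with $(\nu,\lambda^2)$ replaced by $(v_-\nu,v_-\lambda^2)$. We may therefore assume from now on that
\[
v_-=1,\qquad \phi_-=0,\qquad v_+=1+\delta,\qquad c^2=\sigma^2v_+ .
\]
The letter $C$ and the constants in $O(\cdot)$ depend only on $K,\nu,\lambda$.

\subsection{Local existence}
The following routine statement is proved in Appendix~\ref{AppA}. It applies equally to any translate of the profile.

\begin{proposition}\label{local}
There is $r>0$ such that the following holds for $\delta\le r$.
\begin{enumerate}
\item[(i)] If $\|v-\bv\|_{H^1}\le r$, then $\frac12\le v\le 2$, and \eqref{NSP3} has exactly one $C^1$ solution with limits $\phi_\pm$. The map $v-\bv\mapsto\phi-\bp$ is Lipschitz from this ball to $H^2$, with constant $C$. In particular, $\|\phi-\bp\|_{H^2}\le C\|v-\bv\|_{H^1}$.
\item[(ii)] For each $L>0$ there is $T_0>0$ such that \eqref{NSP}--\eqref{ic} has a unique solution on $[0,T_0]$ whenever $\|v_0-\bv\|_{H^1}\le r/2$ and $\|u_0-\bu\|_{H^1}\le L$.
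\end{enumerate}
\end{proposition}

\subsection{Construction of shift}
Except in Appendix~\ref{AppA}, barred functions are evaluated at $\xi=x-\sigma t-X(t)$. A tilde denotes the difference between a quantity and its value on the profile, as in \eqref{pert}. Since $\bv'/\delta$ is a probability density, we write
\[
\av f:=\frac1\delta\int\bv'f .
\]
We let the profile drift with the mean excess velocity:
\begin{equation}\label{shift}
\dot X=\av{\tu}=\frac1\delta\int_\R\bv'(x-\sigma t-X)\,u(t,x)\,dx-\frac{u_-+u_+}{2},\qquad X(0)=0 .
\end{equation}
For a solution on $[0,T]$, the function $u$ is bounded and continuous, and $\bv''\in L^1$. The right-hand side is thus continuous in $t$ and globally Lipschitz in $X$, so \eqref{shift} defines $X\in C^1([0,T])$.

\subsection{A priori estimate}
All errors will be measured against the dissipation
\[
\D:=\|\tv_x\|^2+\|\tu_x\|^2+\int\bv'(\tv^2+\tu^2).
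\]

\begin{proposition}\label{Apriori}
There are $\varepsilon\in(0,r/2]$ and $C_0\ge1$, depending only on $K,\nu,\lambda$, with the following property. If a solution on $[0,T]$ satisfies
\begin{equation}\label{small}
\delta\le\varepsilon,\qquad \sup_{0\le t\le T}\big(\|\tv(t)\|_{H^1}+\|\tu(t)\|\big)\le\varepsilon,
\end{equation}
then, for all $t\in[0,T]$,
\begin{equation}\label{ap1}
\|\tv(t)\|_{H^1}+\|\tu(t)\|+\Big(\int_0^t\D\,d\tau\Big)^{1/2}\le C_0\big(\|\tv(0)\|_{H^1}+\|\tu(0)\|\big),
\end{equation}
and, for almost all $t$,
\begin{equation}\label{ap2}
\frac{d}{dt}\big(\|\tv_x\|^2+\|\tu_x\|^2\big)+C_0^{-1}\|\tu_{xx}\|^2\le C_0\D .
\end{equation}
\end{proposition}

\subsection{Proof of Theorem \ref{Main}}
Estimate \eqref{ap1} improves the hypothesis \eqref{small}, and \eqref{ap2} keeps the local existence time bounded below. The solution is therefore global. Its $H^2$ regularity follows afterwards from linear theory, and \eqref{limits} follows from the integrability of $\D$. The details are in Appendices~\ref{AppB} and~\ref{AppC}.

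\subsection{Main ideas for the proof of Proposition \ref{Apriori}}
We keep the framework of a weighted relative entropy with a shift \cite{KV,KVW}, and \eqref{shift} is a stripped-down form of the shift in \cite{HKKL,HKL,KKS}. Our weight varies only by $O(\delta)$, as in Goodman's treatment of transversal waves \cite{Go}. The simplification comes from two observations.

First, $R$ vanishes on constant states. Consequently the error made by linearizing $\tR$ at $v=1$ is small compared with $\sqrt\D$, and not merely with the energy. To this accuracy $\tR=Bw$, where $w=\log(v/\bv)$ and $B$ is a symmetric Fourier multiplier, familiar from the dispersion relation of ion-acoustic waves (see \cite{GP}). To the same accuracy $\tu_x=w_t$. The electric work $\int\tu_x\tR$ is then the time derivative of $\frac12\int wBw$, and we subtract this quantity from the entropy. Electric corrections to the energy already occur in \cite{DLZ,KKS}, and the one in \cite{KKS} reduces to ours under the linearized Poisson equation. Ours contains neither $\phi$ nor the weight, so differentiating it produces no further terms. The same linearization shows that the field has a favorable sign in Kanel's estimate \cite{Ka} for $w_x$. (Related estimates for $(\log v)_x$ are used for NSP systems in \cite{Sh1,GSW}.)

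Second, the sharp Poincar\'e inequality is more than the problem requires. It suffices to bound the first moment of $\bv'$ on each half-line, as in Bargmann's criterion for the absence of bound states \cite{Ba}. One integration of the profile equation gives this moment, and no quantitative lower bound on $\bv'$ is needed.

\section{A modulated relative functional}

Throughout Sections 3--6 we assume \eqref{small}, with $\varepsilon\le r/2$ as small as required. The constants $C$ do not depend on $\varepsilon$, $\delta$ or $T$.

\subsection{The perturbation equations}
Set
\[
w:=\log\frac v{\bv},\qquad q:=\frac1v-\frac1{\bv}=-\frac{\tv}{v\bv},\qquad S:=\frac{u_x}{v}-\frac{\bu'}{\bv}=\frac{\tu_x}{v}-\sigma\bv'q .
\]
Direct differentiation gives
\begin{equation}\label{wx}
w_x=\frac{\tv_x}{v}+\bv'q,\qquad q_x=-\frac{w_x}{v}-\frac{\bv'q}{\bv}.
\end{equation}
Subtracting the equations of the profile from \eqref{NSP1}, \eqref{div} and \eqref{NSP2}, we obtain
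\begin{subequations}
\begin{align}
&\tv_t=\tu_x+\dot X\bv',\qquad w_t=S+\dot X\bv'/\bv,\label{P1}\\
&\tu_t+(c^2q+\tR-\nu S)_x=-\sigma\dot X\bv',\label{P2}\\
&\tu_t+(Kq-\nu S)_x+\tE=-\sigma\dot X\bv'.\label{P3}
\end{align}
\end{subequations}
In particular $\tv_t,w_t\in L^2(0,T;H^1)$ and $\tu_t\in L^2(0,T;L^2)$. This justifies the energy identities below for almost every $t$.

\subsection{Preliminary estimates}
Let $m:=\delta^2e^{-\theta\delta|\xi|}$. By \eqref{decay} and $\bar\rho=\lambda^2\bar E'$,
\begin{equation}\label{m}
|\bv'|+|\bv''|+|\bv'''|+|\bar E|\le Cm,\qquad |\bar\rho|+|\bar R|\le C\delta m,\qquad \int m\le C\delta,\qquad\int|\xi|m\le C .
\end{equation}
Jensen's inequality gives $\delta\dot X^2\le\int\bv'\tu^2\le\min\{\D,C\delta^2\|\tu\|^2\}$. Together with \eqref{small}, Proposition~\ref{local}(i) and the Sobolev inequality, this yields the pointwise bounds
\begin{equation}\label{infty}
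|v-1|+|\bv-1|+|w|+|\rho|+|\bar\rho|+|E|+|\bar E|+|\sigma-c|+|\dot X|\le C\varepsilon .
\end{equation}
We shall write
\[
f\approx g\qquad\text{if}\qquad \|f-g\|\le C\varepsilon\sqrt\D .
\]
If $f\approx f_1$, $g\approx g_1$ and $\|f_1\|+\|g_1\|\le C\sqrt\D$, then the Cauchy-Schwarz inequality gives
\begin{equation}\label{rule}
\int fg=\int f_1g_1+O(\varepsilon\D).
\end{equation}

\begin{lemma}\label{basic}
We have $m\tv\approx m\tu\approx m\dot X\approx0$, as well as $w_x\approx-q_x\approx\tv_x$ and $w_t\approx S\approx\tu_x$.
\end{lemma}

\begin{proof}
Any $f\in H^1$ satisfies $f(\xi)^2\le2f(\zeta)^2+2(|\xi|+|\zeta|)\|f'\|^2$. Integrating against $m(\xi)\bv'(\zeta)\delta^{-1}\,d\xi\,d\zeta$ and using \eqref{m}, we get $\int mf^2\le C\int\bv'f^2+C\|f'\|^2$. Since $m\le\delta^2$, it follows that $\|m\tv\|^2+\|m\tu\|^2\le C\delta^2\D$. Also $\|m\dot X\|^2\le C\delta^3\dot X^2\le C\delta^2\D$. The other relations now follow from \eqref{wx}, \eqref{P1}, the definition of $S$ and \eqref{infty}.
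\end{proof}

\subsection{The functional}
Define
\[
\Lambda:=(1-\lambda^2\partial_x^2)^{-1},\qquad B:=1-\Lambda=-\lambda^2\partial_x^2\Lambda .
\]
The symbols of $\Lambda$ and $B$ take values in $[0,1]$. Thus both are symmetric operators on $L^2$ lying between $0$ and $1$. Moreover $\Lambda:H^{j}\to H^{j+2}$ is bounded for every integer $j$. With the weight and the relative entropy
\[
a:=1+12(\bv-1),\qquad \eta:=\tfrac12\tu^2+c^2(e^w-1-w),
\]
we set
\[
\F_0:=\int a\eta-\frac12\int wBw,\qquad \F_1:=\int\Big(\frac\nu2w_x^2-\tu w_x\Big),\qquad \F:=\F_0+\frac{\nu}{30}\F_1 .
\]

\begin{lemma}\label{coercive}
We have $C^{-1}\F\le\|\tv\|_{H^1}^2+\|\tu\|^2\le C\F$.
\end{lemma}

\begin{proof}
Since $a\ge1$, $B\le1$, $c^2=K+1$ and $e^w-1-w=(\frac12+O(\varepsilon))w^2$, we have $\F_0\ge\frac12\|\tu\|^2+\frac K4\|w\|^2$. Young's inequality gives $\F_1\ge\frac\nu4\|w_x\|^2-\frac1\nu\|\tu\|^2$. Hence $\F$ controls $\|w\|_{H^1}^2+\|\tu\|^2$, and the opposite bound is immediate. Finally, $\|w\|_{H^1}$ and $\|\tv\|_{H^1}$ are comparable by \eqref{wx}.
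\end{proof}

\section{Elliptic estimates}

Apart from \eqref{infty}, the next lemma is all that the energy estimates use about the electric field.

\begin{lemma}\label{elliptic}
We have $\tE\approx-\Lambda w_x$ and $\tR\approx Bw$. These four functions have $L^2$ norm at most $C\sqrt\D$.
\end{lemma}

\begin{proof}
By the definition of $\rho$, the Poisson equation $\tilde\rho=\lambda^2\tE_x$ and \eqref{infty},
\[
w+\tp=\log(1+\rho)-\log(1+\bar\rho)=\lambda^2\tE_x+n,\qquad\text{where } |n|\le C\varepsilon|\tE_x| .
\]
We differentiate in $x$ and use
\begin{equation}\label{phix}
\tp_x=v\tE+\bar E\tv .
\end{equation}
This gives, in $H^{-1}$,
\[
(1-\lambda^2\partial_x^2)\tE=-w_x+n_x-(v-1)\tE-\bar E\tv .
\]
Here $\tE\in H^1$ by \eqref{phix} and Proposition~\ref{local}(i). Applying $\Lambda:H^{-1}\to H^1$ and noting that $\bar E\tv\approx0$, we find
\[
\|\tE+\Lambda w_x\|_{H^1}\le C\varepsilon\|\tE\|_{H^1}+C\varepsilon\sqrt\D .
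\]
Since $\|\Lambda w_x\|_{H^1}\le C\|w_x\|\le C\sqrt\D$, absorption gives $\|\tE\|_{H^1}\le C\sqrt\D$. The last display then shows that $\tE\approx-\Lambda w_x$ and $\tilde\rho=\lambda^2\tE_x\approx Bw$, with the stated bounds. Finally, by \eqref{m}, \eqref{infty} and Lemma~\ref{basic},
\[
\tR=\frac{\tilde\rho}{v}+\bar\rho q-\frac{\lambda^2}{2}(E+\bar E)\tE\approx\tilde\rho\approx Bw .\qedhere
\]
\end{proof}

\section{Estimate of the weighted relative functional with the shift}

Let $z:=\tu+c\tv$ be the component of the perturbation that travels across the shock. This section proves the following inequality.

\begin{lemma}\label{zeroth}
We have
\[
\frac{d}{dt}\F_0+\frac{\nu}{15}\|\tu_x\|^2+\frac{c}{12}\int\bv'(\tu^2+z^2)\le C\varepsilon\D .
\]
\end{lemma}

\subsection{The first moment of the profile}

\begin{lemma}\label{moment}
If $\delta$ is small, then every $f\in H^1$ satisfies
\[
c\delta\big(\av{f^2}-\av f^2\big)\le\frac{7}{10}\,\nu\|f'\|^2 .
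\]
\end{lemma}

\begin{proof}
We integrate \eqref{div} for the profile from $-\infty$, which gives
$\sigma^2(\bv-1)+c^2(1/\bv-1)+\bar R=-\nu\sigma\bv'/\bv$. We multiply by $\bv/\sigma^2$ and use $c^2=\sigma^2v_+$ and \eqref{m} to obtain
\[
(\bv-1)(v_+-\bv)=\frac\nu\sigma\,\bv'+O(\delta m).
\]
On $(0,\infty)$ the factor $\bv-1$ increases from $\delta/2$ to $\delta$. Dividing by it and integrating, we get
\[
\int_0^\infty\xi\bv'\,d\xi=\int_0^\infty(v_+-\bv)\,d\xi=\frac\nu\sigma\int_0^\infty\frac{\bv'}{\bv-1}\,d\xi+O(\delta)=\frac\nu c\log2+O(\delta).
\]
On $(-\infty,0)$ we divide by $v_+-\bv$ instead, and find in the same way that $\int_{-\infty}^0|\xi|\bv'\,d\xi=\frac\nu c\log2+O(\delta)$. For $\pm\xi>0$, the Cauchy-Schwarz inequality gives $(f(\xi)-f(0))^2\le|\xi|\,\|f'\|_{L^2(\R_\pm)}^2$. Therefore
\[
\delta\big(\av{f^2}-\av f^2\big)\le\int_\R\bv'(f-f(0))^2\,d\xi\le\Big(\frac\nu c\log2+C\delta\Big)\|f'\|^2 .
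\]
Since $\log2<7/10$, the lemma follows.
\end{proof}

\subsection{The identity for the weighted relative functional}
By \eqref{P1},
\[
(e^w-1-w)_t=\frac{\tv}{\bv}\,w_t=-q\tu_x+\bv'\Big(\frac{\sigma\tv^2}{v\bv^2}+\frac{\dot X\tv}{\bv^2}\Big).
\]
We multiply this by $c^2$ and add $\tu$ times \eqref{P2}. The result is
\[
\eta_t+\big[\tu(c^2q+\tR-\nu S)\big]_x=\tu_x(\tR-\nu S)+\bv'\Big(\frac{c^2\sigma\tv^2}{v\bv^2}+\frac{c^2\dot X\tv}{\bv^2}-\sigma\dot X\tu\Big).
\]
Now $a_x=12\bv'$, $a_t=-12(\sigma+\dot X)\bv'$, and $B$ is symmetric and independent of $t$. Hence
\begin{equation}\label{identity}
\frac{d}{dt}\F_0=\int(a\tu)_x(\tR-\nu S)-\int w_tBw+\int\bv'J,
\end{equation}
where
\[
J:=12\big(c^2q\tu-(\sigma+\dot X)\eta\big)+a\Big(\frac{c^2\sigma\tv^2}{v\bv^2}+\frac{c^2\dot X\tv}{\bv^2}-\sigma\dot X\tu\Big).
\]

\subsection{Main estimates}

\begin{proof}[Proof of Lemma~\ref{zeroth}]
Since $|a-1|\le12\varepsilon$ and $|a_x|\le Cm$, Lemma~\ref{basic} gives $(a\tu)_x\approx S\approx w_t\approx\tu_x$. Lemma~\ref{elliptic} gives $\tR\approx Bw$. By \eqref{rule}, the electric terms in \eqref{identity} cancel:
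\begin{equation}\label{cancel}
\int(a\tu)_x(\tR-\nu S)-\int w_tBw=-\nu\|\tu_x\|^2+O(\varepsilon\D).
\end{equation}

Next, \eqref{infty} implies $q=-(1+O(\varepsilon))\tv$ and $2\eta=\tu^2+(1+O(\varepsilon))c^2\tv^2$. It also shows that $\sigma$ and $\sigma+\dot X$ equal $c+O(\varepsilon)$. Thus $J=cJ_0+O(\varepsilon)(\tv^2+\tu^2+\dot X^2)$, with
\[
J_0:=-6(\tu+c\tv)^2+c^2\tv^2+\dot X(c\tv-\tu)=-6z^2+(z-\tu)^2+\dot X(z-2\tu).
\]
As $\delta\dot X^2\le\D$, we obtain $\int\bv'J=c\delta\av{J_0}+O(\varepsilon\D)$. We insert $\dot X=\av\tu$ and use the inequalities $(z-\tu)^2\le5z^2+\frac54\tu^2$ and $\av\tu\av z\le\frac12\av\tu^2+\frac12\av{z^2}$. This gives
\[
\av{J_0}\le-\frac12\av{z^2}+\frac54\av{\tu^2}-\frac32\av\tu^2\le\frac43\big(\av{\tu^2}-\av\tu^2\big)-\frac1{12}\av{\tu^2+z^2}.
\]
By Lemma~\ref{moment} and $\frac43\cdot\frac7{10}=\frac{14}{15}$,
\[
\int\bv'J\le\frac{14}{15}\,\nu\|\tu_x\|^2-\frac c{12}\int\bv'(\tu^2+z^2)+C\varepsilon\D .
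\]
Adding \eqref{cancel} completes the proof.
\end{proof}

\section{First-order estimates and proof of Proposition \ref{Apriori}}

\subsection{The derivative of the specific volume}

\begin{lemma}\label{first}
We have
\[
\frac{d}{dt}\F_1+K\|\tv_x\|^2\le\|\tu_x\|^2+C\varepsilon\D .
\]
\end{lemma}

\begin{proof}
Let $h:=\nu w_x-\tu$. The viscous terms cancel between \eqref{P1} and \eqref{P3}, leaving
\begin{equation}\label{h}
h_t=Kq_x+\tE+\dot X\big(\sigma\bv'+\nu(\bv'/\bv)'\big).
\end{equation}
By Lemmas~\ref{basic} and~\ref{elliptic}, $h_t\approx-K\tv_x-\Lambda\tv_x$. One integration by parts and \eqref{rule} then give
\[
\frac{d}{dt}\F_1=\int w_xh_t+\int\tu_xw_t=-K\|\tv_x\|^2-\int\tv_x\Lambda\tv_x+\|\tu_x\|^2+O(\varepsilon\D).
\]
The lemma follows because $\Lambda\ge0$.
\end{proof}

\subsection{Proof of Proposition \ref{Apriori}}
Lemmas~\ref{zeroth} and~\ref{first} yield
\[
\frac{d}{dt}\F+\frac\nu{30}\big(\|\tu_x\|^2+K\|\tv_x\|^2\big)+\frac c{12}\int\bv'(\tu^2+z^2)\le C\varepsilon\D .
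\]
Since $c^2\tv^2\le2(\tu^2+z^2)$, the dissipation on the left is at least $\D/C$. For small $\varepsilon$ we absorb the right-hand side and integrate in time. Lemma~\ref{coercive} then gives \eqref{ap1}.

To prove \eqref{ap2}, we write \eqref{P3} as a linear parabolic equation:
\begin{equation}\label{parab}
\tu_t-(b\tu_x)_x=f,\qquad b:=\frac\nu v,\qquad f:=-\big((K+\nu\sigma\bv')q\big)_x-\tE-\sigma\dot X\bv' .
\end{equation}
Here $\nu/2\le b\le2\nu$ and $\|b_x\|\le C$, while $\|f\|^2\le C\D$ by Lemmas~\ref{basic} and~\ref{elliptic}. The standard inequality \eqref{linear} below gives $\frac d{dt}\|\tu_x\|^2+\frac\nu2\|\tu_{xx}\|^2\le C\D$. By \eqref{P1},
\[
\frac d{dt}\|\tv_x\|^2=2\int\tv_x(\tu_{xx}+\dot X\bv'')\le\frac\nu4\|\tu_{xx}\|^2+C\D .
\]
The sum of these two inequalities is \eqref{ap2}. \qed

\appendix

\section{The Poisson equation and local existence}\label{AppA}

We use the elementary inequalities
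\begin{equation}\label{product}
\|g\|_{L^\infty}^2\le\|g\|\|g_x\|,\qquad \|fg\|_{H^1}\le C\big(\|f\|_{L^\infty}+\|f_x\|\big)\|g\|_{H^1},
\end{equation}
and the following fact from linear parabolic theory.

\begin{lemma}\label{heat}
Suppose that $0<b_0\le b(t,x)\le b_1$ and $\|b_x(t)\|\le b_1$ on $[0,T]$. Let $y_0\in H^1$ and $f\in L^2(0,T;L^2)$. Then the problem $y_t-(by_x)_x=f$, $y(0)=y_0$, has exactly one solution in $C([0,T];L^2)\cap L^2(0,T;H^1)$. It belongs to $H^1(0,T;L^2)\cap L^2(0,T;H^2)\subset C([0,T];H^1)$ and satisfies
\begin{equation}\label{linear}
\frac d{dt}\|y_x\|^2+b_0\|y_{xx}\|^2\le C_b\big(\|y_x\|^2+\|f\|^2\big).
\end{equation}
If $T\le1$, then $\|y\|_{L^2(0,T;H^2)}\le C_b(\|y_0\|_{H^1}+\|f\|_{L^2(0,T;L^2)})$. Here $C_b$ depends only on $b_0$ and $b_1$.
\end{lemma}

\begin{proof}
Testing with $y$ gives $\frac d{dt}\|y\|^2\le2\|y\|\|f\|$, and hence uniqueness. For $y$ in the smaller class, testing with $-y_{xx}$ gives
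\[
\frac12\frac d{dt}\|y_x\|^2+b_0\|y_{xx}\|^2\le\big(b_1\|y_x\|^{1/2}\|y_{xx}\|^{1/2}+\|f\|\big)\|y_{xx}\| .
\]
Young's inequality yields \eqref{linear}. Gronwall's lemma and the equation then bound $y$ in the smaller class. These bounds are uniform for the coefficients $(1-\tau)b_0+\tau b$, $0\le\tau\le1$. Existence therefore follows from the case of the heat equation by the method of continuity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{local}]
In this proof the profile is evaluated at $x$, so that it does not depend on $t$.

(i) Let $V=v-\bv$ and $\psi=\phi-\bp$. Equation \eqref{NSP3} for $\psi\in H^2$ is equivalent to $\psi=\Lambda(\mathcal N(V,\psi)-V)$, where
\[
\mathcal N(V,\psi):=\big[\psi+V-e^{\bp}(ve^\psi-\bv)\big]+\lambda^2\Big[\Big(\frac1v-1\Big)\psi_x+\Big(\frac1v-\frac1{\bv}\Big)\bp'\Big]_x .
\]
Suppose that $\delta$, $\|V\|_{H^1}$ and $\|\psi\|_{H^2}$ are at most a small number $r_0$. Then $\frac12\le v\le2$. The partial derivatives of the first bracket in $V$ and $\psi$ are $1-e^\phi$ and $1-ve^\phi$, and both are $O(r_0)$. By \eqref{product}, the second bracket is Lipschitz in $(V,\psi)\in H^1\times H^2$, with values in $H^1$ and constant $Cr_0$. So $\Lambda\mathcal N$ maps into $H^2$ with Lipschitz constant $Cr_0$, and it vanishes at the origin.

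Fix $r_0$ so that this constant is at most $\frac12$, and then take $r\le r_0$ small. For $\|V\|_{H^1}\le r$, the map $\psi\mapsto\Lambda(\mathcal N(V,\psi)-V)$ is a contraction of the ball $\|\psi\|_{H^2}\le r_0$. Its fixed point is Lipschitz in $V$ and vanishes for $V=0$.

The difference $d$ of two $C^1$ solutions tends to $0$ at infinity and satisfies $\lambda^2(d_x/v)_x=v(e^{\phi_1}-e^{\phi_2})$. At a positive maximum of $d$, the function $d_x/v$ would vanish and be strictly increasing, which is impossible. By symmetry, $d=0$.

(ii) With $U=u-\bu$, equations \eqref{NSP1}--\eqref{NSP2} read
\[
V_t=U_x+\bu',\qquad U_t-\Big(\frac{\nu U_x}{v}\Big)_x=F(V):=\Big(\frac{\nu\bu'-K}{v}\Big)_x-\frac{\phi_x}{v}.
\]
By (i) and \eqref{product}, $F$ is bounded and Lipschitz from $\{\|V\|_{H^1}\le r\}$ to $L^2$. Let $T_0\le1$, and let $V$ lie in the closed ball of radius $r$ in $Z:=C([0,T_0];H^1)$. We solve the second equation with $U(0)=u_0-\bu$ by Lemma~\ref{heat}, and put
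\[
(\mathcal TV)(t):=v_0-\bv+\int_0^t(U_x+\bu')\,d\tau .
\]
Then $\|U\|_{L^2(0,T_0;H^2)}\le C(1+L)$, so $\|\mathcal TV\|_Z\le r/2+C(1+L)\sqrt{T_0}$. Given $V_1$ and $V_2$, the difference $U_1-U_2$ has zero initial value and solves the linear equation with coefficient $\nu/v_1$ and source
\[
\nu\Big(\Big(\frac1{v_1}-\frac1{v_2}\Big)U_{2x}\Big)_x+F(V_1)-F(V_2).
\]
By \eqref{product}, this source has norm at most $C(1+L)\|V_1-V_2\|_Z$ in $L^2(0,T_0;L^2)$. Hence
\[
\|\mathcal TV_1-\mathcal TV_2\|_Z\le C(1+L)\sqrt{T_0}\,\|V_1-V_2\|_Z .
\]
For small $T_0=T_0(L)$, the map $\mathcal T$ is a contraction with values in the ball of radius $3r/4$, and its fixed point is a solution. Any other solution is a fixed point of $\mathcal T$ for as long as $\|V\|_{H^1}\le r$. It agrees with ours during that time, and so it never leaves the ball.
\end{proof}

\section{Global existence of perturbations}\label{AppB}

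\subsection{Continuation}
Take $\delta_1=\varepsilon$ and $\varepsilon_0=\varepsilon/(2C_0)$. Let $[0,T^*)$ be the largest interval on which a solution exists with $\|\tv\|_{H^1}+\|\tu\|<\varepsilon$. By Proposition~\ref{local}, $T^*>0$. On this interval, Proposition~\ref{Apriori} gives $\|\tv\|_{H^1}+\|\tu\|\le\varepsilon/2$ and
\begin{equation}\label{H1}
\|(\tv,\tu)(t)\|_{H^1}^2+\int_0^t\big(\D+\|\tu_{xx}\|^2\big)\,d\tau\le CN_1^2 .
\end{equation}
Thus Proposition~\ref{local}(ii) applies at every $t<T^*$, with the current translate of the profile and with $T_0$ independent of $t$. If $T^*$ were finite, the solution would extend past $T^*$, and by continuity so would the strict inequality. Hence $T^*=\infty$. Applying Proposition~\ref{local}(ii) on successive intervals of length $T_0$ also gives uniqueness.

By Proposition~\ref{local}(i) and the continuity of translations, $\tp\in C([0,\infty);H^2)$ with norm at most $CN_1$. This settles the regularity and \eqref{orbital} for $s=1$. From \eqref{phix} and $\lambda^2\tE_x=e^{\bp}(ve^{\tp}-\bv)$ we also get
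\begin{equation}\label{EH2}
\tE\in C([0,\infty);H^2),\qquad \|\tE\|_{H^2}\le C\|\tv\|_{H^1}.
\end{equation}

\subsection{\texorpdfstring{$H^2$-regularity}{H2-regularity}}
Let $s=2$. By \eqref{wx} and $\nu w_x=h+\tu$, equation \eqref{h} is the linear ordinary differential equation
\[
h_t+\frac{K}{\nu v}\,h=-\frac{K\tu}{\nu v}-\frac{K\bv'q}{\bv}+\tE+\dot X\big(\sigma\bv'+\nu(\bv'/\bv)'\big).
\]
Its right-hand side lies in $C([0,\infty);H^1)$, with norm at most $CN_1$, and $\|h(0)\|_{H^1}\le CN_2$. The equation is uniquely solvable both in $L^2$ and in $H^1$, so $h\in C([0,\infty);H^1)$. By \eqref{product}, multiplication by $K/(\nu v)$ differs from the positive constant $K/\nu$ by an operator of norm $O(\varepsilon)$ on $H^1$. The equation is therefore damped, provided $\varepsilon$ was chosen small enough, and $\|h(t)\|_{H^1}\le CN_2$ for all $t$. Now \eqref{wx}, \eqref{phix} and \eqref{EH2} show that $(\tv,q,\tp)$ is continuous with values in $H^2\times H^2\times H^3$, with norm at most $CN_2$.

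In \eqref{parab} we now have $\|f\|_{H^1}\le CN_2$ and $\|b_x\|_{H^1}\le C(1+N_2)$. The function $y=\tu_x$ solves $y_t-(by_x)_x=(f+b_x\tu_x)_x$, and by \eqref{H1} this source lies in $L^2(0,T;L^2)$ for every $T$. Lemma~\ref{heat} gives $\tu\in C([0,\infty);H^2)$ and
\[
\frac d{dt}\|\tu_{xx}\|^2\le C(1+N_2)^2\|\tu_x\|_{H^1}^2+CN_2^2 .
\]
For $t\le1$ we integrate this from $0$. For $t>1$ we integrate from a time in $(t-1,t)$ at which $\|\tu_{xx}\|^2\le CN_1^2$; such a time exists by \eqref{H1}. In both cases $\|\tu_{xx}(t)\|\le C(1+N_2)N_2$. This proves \eqref{orbital}.

\section{Time-asymptotic behavior}\label{AppC}

Let $g:=\|\tv_x\|^2+\|\tu_x\|^2$. Then $g\le\D$, and $g'\le C_0\D$ by \eqref{ap2}. Since $\D$ is integrable on $(0,\infty)$,
\[
g(t)\le\int_{t-1}^t\big(g+C_0\D\big)\,d\tau\longrightarrow0\qquad\text{as }t\to\infty .
\]
By \eqref{product} and \eqref{H1}, $\|(\tv,\tu)\|_{L^\infty}\to0$. It follows that $|\dot X|=|\av\tu|\le\|\tu\|_{L^\infty}\to0$, and that
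\[
\D\le g+\delta\big(\|\tv\|_{L^\infty}^2+\|\tu\|_{L^\infty}^2\big)\longrightarrow0 .
\]
Finally, \eqref{phix} and Lemmas~\ref{basic} and~\ref{elliptic} give $\|\tp_x\|\le C\sqrt\D$. Hence $\|\tp\|_{L^\infty}^2\le\|\tp\|\|\tp_x\|\to0$. This establishes \eqref{limits}, and Theorem~\ref{Main} is proved. \qed

\end{document}
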